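\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}

\title{Generic cusp formation for the information geometric regularization of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The information geometric regularization of Cao and Sch\"afer is an inviscid modification of the compressible Euler equations, designed to replace shocks by smooth profiles. Without pressure it has global strong solutions in one dimension. We prove that global regularity fails once the pressure is restored. For the $\gamma$-law with $1<\gamma\le3$, every nonzero smooth decaying perturbation of a constant state, taken with sufficiently small amplitude, develops an infinite gradient in finite time. For $1<\gamma\le2$ we determine the asymptotic lifespan. We also show that, for an open dense set of wave profiles, the first singularity is a single cusp with sharp H\"older exponent $(\gamma+3)/(3\gamma+1)$. For more general pressure laws the exponent depends on the density at the breaking point. The mechanism is a Hunter--Saxton-type equation that appears in the acoustic frame of a nonzero background.
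\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the information geometric regularization (IGR) of the barotropic Euler equations on the line:
\begin{subequations}\label{IGR}
\begin{align}
&\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+\big(\rho u^2+p(\rho)+\Sigma\big)_x=0,\\
&\rho^{-1}\Sigma-\alpha\,(\rho^{-1}\Sigma_x)_x=2\alpha u_x^2,\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{align}
\end{subequations}
Here $\alpha>0$ is a parameter, and the pressure $p\in C^\infty(0,\infty)$ satisfies $p'>0$. Cao and Sch\"afer \cite{CS1} derived the model by adding a logarithmic barrier to the geometry of flow maps, so that particle paths approach each other without meeting. The system is conservative and has neither viscosity nor linear dispersion. Its purpose is to replace shocks by smooth profiles, and a version with an energy equation has been used in very large simulations of compressible flow \cite{W}.

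The main rigorous support for the method is the theorem of \cite{CS2} that the one-dimensional \emph{pressureless} model has global strong solutions. The Hamiltonian and dissipative parts of the model are analyzed in \cite{BTSS}. Travelling shock profiles, which lose smoothness at the sonic point, are studied in \cite{B}. To our knowledge it has remained open whether smooth solutions of \eqref{IGR} stay smooth when the pressure is present.

Other nondispersive regularizations are known to break. Liu, Pego and Pu \cite{LPP} proved gradient blow-up for the regularized Saint--Venant system of \cite{CD}, and Kim, Kwon and Shim \cite{KKS1} showed that it forms $C^{3/5}$ cusps. Sharp cusp regularity is also known for the Camassa--Holm equation \cite{KKY,KK}, the Novikov equation \cite{KKKS}, and several families of scalar equations \cite{ACHS,KKS2}. There is, however, a good reason to expect \eqref{IGR} to behave differently. Along particle paths it gives
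\begin{equation}\label{naive}
(\partial_t+u\partial_x)u_x=+u_x^2-(\rho^{-1}p_x)_x-\frac{\Sigma}{\alpha\rho}.
\end{equation}
The regularization has reversed the sign of the Riccati term, which now opposes compression.

We show that this reversal does not prevent breaking. Let $p=\rho^\gamma/\gamma$ with $1<\gamma\le3$. Then small waves of every shape break in finite time, and breaking data are dense in $H^1$; see Theorem~\ref{thm1}. For $1<\gamma\le2$, a generic small wave forms one cusp, with sharp H\"older exponent
\[
\frac{\gamma+3}{3\gamma+1};
\]
see Theorem~\ref{thm2}. This is $11/13$ for air, $7/9$ for a monatomic gas and $5/7$ for shallow water. The density stays bounded, so particle paths do remain separated. It is the acoustic characteristics that collapse.

\medskip

The guiding idea comes from the work of Kim, Koo, Kwon and Shim on the Novikov equation \cite{KKKS}. There the naive high-frequency limit hides the blow-up mechanism. A Galilean-type change of variables around a nonzero background uncovers a Hunter--Saxton-type equation, whose coefficient fixes the cusp exponent. We apply this principle to \eqref{naive}, using the frame that moves with the sound speed of the background.

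The implementation is different. The system \eqref{IGR} has two wave families, each forced quadratically by the other, and its $H^1$ energy is not conserved. In place of similarity variables we use the characteristic linearization of Hunter--Saxton-type equations \cite{HS,ACHS}. We control the interaction by the energy flux across characteristics, a device used in \cite{GHZ,LPP}.

Plane waves of the multidimensional IGR system solve \eqref{IGR}, so global regularity also fails on $\R\times\mathbb T^{d-1}$. We do not treat the isothermal law $\gamma=1$, the model with an energy equation, or nonplanar perturbations.

\subsection{Reformulation around a nonzero background}

We take data that tend to a constant state of positive density. By Galilean invariance and scaling, we may assume that this state is $(\rho,u)=(1,0)$, that $p'(1)=1$, and that $\alpha=1$. Set
\[
c=\sqrt{p'},\qquad \theta=\sqrt{\rho c},\qquad
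\kappa=\frac{\rho p''}{4p'},\qquad q=1+\frac1{2\kappa},\qquad
\beta=\frac{2q-1}{2q+1}=\frac{1+\kappa}{1+3\kappa}.
\]
These are functions of $\rho$, and $\rho\theta'/\theta=\frac12+\kappa$. For the $\gamma$-law, $\kappa=\frac{\gamma-1}4$ and $q=\frac{\gamma+1}{\gamma-1}$. We write $\kappa_0=\kappa(1)$ and $q_0=q(1)$.

In the mass coordinate $m$, defined by $dm=\rho\,dx-\rho u\,dt$, the system reads
\begin{equation}\label{mass}
\rho_t=-\rho^2u_m,\qquad u_t+(p+\Sigma)_m=0,\qquad
-\Sigma_{mm}+\rho^{-2}\Sigma=2\rho u_m^2 .
\end{equation}
Eliminating $u$ gives $\rho_{tt}=\rho^2p(\rho)_{mm}+\Sigma$. Put $\partial_\pm=\partial_t\pm\theta^2\partial_m$ and
\[
R=\partial_-\log\rho=-u_x-\frac{c\rho_x}\rho,\qquad
S=\partial_+\log\rho=-u_x+\frac{c\rho_x}\rho .
\]
Positive values of $R$ and $S$ mean compression in the right-moving and left-moving family, respectively. We have
\begin{equation}\label{grad}
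u_m=-\frac{R+S}{2\rho},\qquad \rho_m=\frac{\rho(S-R)}{2\theta^2},\qquad
(\theta^2)_m=(\tfrac12+\kappa)(S-R).
\end{equation}
The identity $\partial_+\partial_-\rho=\rho^2p''\rho_m^2+\Sigma-(\partial_+\theta^2)\rho_m$ then becomes
\begin{equation}\label{Req}
\partial_+R=\kappa R^2-(\tfrac12+\kappa)RS-\tfrac12S^2+\rho^{-1}\Sigma .
\end{equation}
The reflection $(x,u)\mapsto(-x,-u)$ exchanges $(R,\partial_+)$ with $(S,\partial_-)$, and we use it freely. The mixed term disappears for $r=\theta R$ and $s=\theta S$:
\begin{equation}\label{req}
\partial_+r=ar^2-bs^2+F,\qquad \partial_-s=as^2-br^2+F,\qquad
a=\frac\kappa\theta,\quad b=\frac1{2\theta},\quad F=\frac{\theta\Sigma}\rho .
\end{equation}

Consider now, formally, a right-moving wave near the background. Pass to the frame $m'=m-t$, let $w=\theta^2-1$, freeze the coefficients, and discard $s$ and $F$. Then \eqref{req} reduces to
\begin{equation}\label{HS}
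w_{m't}+ww_{m'm'}+q_0^{-1}w_{m'}^2=0 .
\end{equation}
Thus the acoustic Riccati term has the focusing sign whenever $p''>0$. For $\gamma=5/3$, \eqref{HS} is exactly the leading equation of \cite{KKKS}.

\subsection{Limiting profiles}

Equation \eqref{HS} is solved by writing $m'_\xi=Y^{q_0}$ along its characteristics, where $Y_{tt}=0$. The choice $Y=-t+\xi^2$ gives a self-similar solution that ends in a cusp of exponent $\beta(1)$; compare \cite{ACHS}. For a small wave, the nonlocal term is negligible near the cusp but not during the long steepening phase. We therefore keep it, and study
\begin{equation}\label{lim}
Y_\sigma=-\kappa_0Z,\qquad Z_\sigma=\cP\,Y,\qquad (Y,Z)|_{\sigma=0}=(1,f),
\end{equation}
where
\begin{equation}\label{Pdef}
\cP(\xi)=\frac14\int_\R e^{-d(\xi,\xi')}\big(Z^2|Y|^{q_0-2}\big)(\xi')\,d\xi',\qquad
d(\xi,\xi')=\Big|\int_\xi^{\xi'}|Y|^{q_0}\Big| .
\end{equation}
Whenever \eqref{lim} is used we assume $0<\kappa_0\le\frac14$, that is, $q_0\ge3$.

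Let $\cX$ be the completion of $C_c^\infty(\R)$ in the norm $\sum_{j\le2}\sup(1+\xi^2)|\partial_\xi^jf|$, and let $\cX_0$ be its subspace of functions with zero integral. For $0\ne f\in\cX_0$, Proposition~\ref{prop:lim} shows that $Y$ first vanishes at a finite time $T_f$. We set $T_f=\infty$ if $f=0$. We call $f\neq0$ \emph{regular} if $Y(T_f,\cdot)$ has exactly one zero, and $Y_{\xi\xi}>0$ there.

\subsection{Assumptions on the initial data}

Throughout, we assume
\begin{equation}\label{data}
(\rho_0-1,u_0)\in H^\infty(\R)\times H^\infty(\R),\qquad \inf\rho_0>0 .
\end{equation}
We denote by $T$ the lifespan of the smooth solution given by Lemma~\ref{lem:local}.

Small waves are data of the form $(1,0)+\ve\Psi$, with $\ve>0$ and a profile $\Psi=(\psi_1,\psi_2)\in\cD:=C_c^\infty(\R)^2$. To a profile we associate
\[
f=-\psi_2'-\psi_1',\qquad g=-\psi_2'+\psi_1',\qquad
\|\Psi\|_\cD=\|f\|_\cX+\|g\|_\cX,\qquad T_\Psi=\min\{T_f,T_g\}.
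\]
We call $\Psi$ \emph{nondegenerate} if $T_f\ne T_g$ and the one of $f,g$ with the smaller time is regular.

\begin{remark}[Energy identity]
Let $e(\rho)=\int_1^\rho(p(\rho')-p(1))\rho'^{-2}d\rho'\ge0$, and define
\[
H(t)=\int_\R\Big(\tfrac12u^2+e(\rho)+\tfrac14(R^2+S^2)\Big)dm .
\]
By \eqref{grad} and the reflection of \eqref{Req},
\begin{equation}\label{S2}
\partial_t(S^2)-\partial_m(\theta^2S^2)=\mathcal C(S,R)+\frac{2\Sigma S}\rho,\qquad
\mathcal C(S,R):=-(\tfrac12-\kappa)S^3-(\tfrac12+\kappa)S^2R-SR^2 .
\end{equation}
By \eqref{mass}, $\frac d{dt}\int(\frac12u^2+e)\,dm=-\frac12\int\rho^{-1}\Sigma(R+S)\,dm$. Hence the nonlocal terms cancel in $H'$:
\begin{equation}\label{Hdot}
H'(t)=\frac14\int_\R\big(\mathcal C(S,R)+\mathcal C(R,S)\big)\,dm .
\end{equation}
If $0<\kappa\le\frac12$ and $R,S\ge-N$, then
\begin{equation}\label{Cbound}
\mathcal C(S,R)\le N(R^2+S^2).
\end{equation}
So only rarefaction can increase $H$.
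\end{remark}

\subsection{Main results}

The first theorem is a breaking criterion.

\begin{theorem}\label{thm1}
Let $I\subset(0,\infty)$ be a compact interval such that $0<\kappa\le\frac12$ in a neighborhood of $I$, and let $K\ge2$. There is $\delta>0$ with the following property. Assume \eqref{data}, $\rho_0(\R)\subset I$, and
\[
\mu:=\sup_{\R}\big(\kappa(\rho_0)\max\{R_0,S_0\}\big)>0,\qquad
R_0,S_0\ge-K\mu,\qquad H(0)\le\delta\min\{\mu,\mu^{4/3}\}.
\]
Then $T<2/\mu$. On $[0,T)$, the quantities $H$, $\rho$, $\rho^{-1}$ and the positive part of $u_x$ are bounded, while $u_x$ is unbounded below.
\end{theorem}

For the $\gamma$-law with $1<\gamma\le3$, any $I$ is allowed, and there are two immediate consequences. First, $(1,0)+\ve\Psi$ breaks for every nonzero $\Psi\in H^\infty\times H^\infty$ and all small $\ve>0$. Indeed, $\mu$ is then comparable to $\ve$ and $H(0)=O(\ve^2)$. Second, breaking data are $H^1$-dense in the class \eqref{data}. To see this, add $\ell^{3/4}\varphi(x/\ell)$ to $u_0$, where $0\ne\varphi\in C_c^\infty$. As $\ell\to0$ we have $\mu\to\infty$, while $K$ and $H(0)$ stay bounded.

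The second theorem describes the singularity. We write $[\,\cdot\,]_{C^\nu(\Omega)}$ for the H\"older seminorm, and $A\sim B$ if $A/B$ is bounded above and below by positive constants.

\begin{theorem}\label{thm2}
Assume that $0<\kappa\le\frac14$ near $\rho=1$.
\begin{enumerate}
\item For $0\neq\Psi\in\cD$, the lifespan for the data $(1,0)+\ve\Psi$ satisfies
\[
\lim_{\ve\to0}\ve T=T_\Psi\le\frac1{\kappa_0\max\{\max f,\max g\}} .
\]
\item Nondegenerate profiles form an open dense subset of $\cD$.
\item Let $\Psi$ be nondegenerate. There is $\ve_0>0$ such that the following holds for the data $(1,0)+\ve\widetilde\Psi$ whenever $\ve<\ve_0$ and $\|\widetilde\Psi-\Psi\|_\cD<\ve_0$. The solution extends continuously to $t=T$. There is a point $x_*$ such that $(\rho_x,u_x)$ is bounded on $[0,T)\times(\R\setminus\Omega)$ for every bounded open interval $\Omega\ni x_*$. With $\beta_*=\beta(\rho(T,x_*))$, and for $v=u$ and $v=\rho$,
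\begin{gather}
\sup_{t<T}[v(t)]_{C^{\beta_*}(\Omega)}<\infty,\qquad
|v(T,x)-v(T,x_*)|\sim|x-x_*|^{\beta_*}\quad\text{as }x\to x_*,\label{cusp}\\
[v(t)]_{C^\nu(\Omega)}\sim(T-t)^{-\frac{\nu-\beta_*}{1-\beta_*}}
\quad\text{as }t\nearrow T,\qquad \beta_*<\nu\le1 .\label{rate}
\end{gather}
\end{enumerate}
\end{theorem}

For the Euler equations, the limit in (1) is given by the right-hand side with $\frac12+\kappa_0$ in place of $\kappa_0$ \cite{Lax,Hor}. So IGR postpones the breaking of a small wave by a factor of at most $q_0$, which is $6$ for air. The admissible amplitude depends on the profile, and hence on the ratio of its length to $\sqrt\alpha$.

\subsection{Outline of the proof}

Since $\Sigma\ge0$, only the term $-bs^2$ in \eqref{req} can decrease $r$. Its integral along a right-moving characteristic is an energy flux. In turn, by \eqref{Cbound}, the energy is controlled by lower bounds on $R$ and $S$. These two facts close a bootstrap that needs no upper bound on the gradient. It therefore holds up to the breaking time, and gives Theorem~\ref{thm1}.

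For Theorem~\ref{thm2} we write $r=\ve z/y$, which turns the Riccati equation into a linear system for $(y,z)$. We show that $(y,z)$ stays close to the solution of \eqref{lim} in $C^2$ until $y$ vanishes. The Jacobian of the characteristic flow behaves like $y^q$, and this absorbs the singular factors in the equations for $s$ and $\Sigma$. The cusp is then read off from the quadratic zero of $y$.

\medskip

\emph{Plan of the paper.} Section~\ref{sec2} treats the limiting system. Section~\ref{sec3} states the stability estimates and deduces the theorems, and Section~\ref{sec4} proves those estimates. The local theory and the genericity statement are in the appendix.

\section{Construction of the limiting profiles}\label{sec2}

Define $\cQ$ by inserting the factor $\operatorname{sgn}(\xi'-\xi)$ in the integral \eqref{Pdef}. Then $|\cQ|\le\cP$ and
\begin{equation}\label{PQ}
\cP_\xi=|Y|^{q_0}\cQ,\qquad \cQ_\xi=|Y|^{q_0}\cP-\tfrac12Z^2|Y|^{q_0-2}.
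\end{equation}

\begin{lemma}\label{lem:ode}
The vector field in \eqref{lim} is locally Lipschitz on $(1+\cX)\times\cX$. A solution on a bounded interval $[0,\sigma_0)$ on which $\cP$ is bounded extends beyond $\sigma_0$.
\end{lemma}

\begin{proof}
Suppose that $Y,Z$ are bounded and that $Y\ge\frac12$ for $|\xi|\ge L$. Then
\begin{equation}\label{kernel}
e^{-d(\xi,\xi')}\le Ce^{-|\xi-\xi'|/C}.
\end{equation}
For two such functions $Y,\widetilde Y$, the kernels differ by at most $C|\xi-\xi'|e^{-|\xi-\xi'|/C}\|Y-\widetilde Y\|_\infty$. The function $|Y|^{q_0-2}$ is locally Lipschitz in $Y$ because $q_0\ge3$. Hence $\cP$ and $\cQ$ are locally Lipschitz in the weighted supremum norm, and they are $O(\xi^{-4})$. By \eqref{PQ}, $\cP$ is locally Lipschitz with values in $\cX$.

If $\cP$ is bounded, then \eqref{lim} shows that $(Y,Z)$ converges uniformly as $\sigma\to\sigma_0$. So \eqref{kernel} holds uniformly in $\sigma$, and \eqref{PQ} gives $\|\cP Y\|_\cX\le C(\|Y-1\|_\cX+\|Z\|_\cX)$. By Gronwall's inequality, the solution converges in $(1+\cX)\times\cX$ and can be continued.
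\end{proof}

\begin{proposition}\label{prop:lim}
Let $0\ne f\in\cX_0$. There is a first time $T_f\le(\kappa_0\max f)^{-1}$ at which $Y$ has a zero, and the solution exists beyond $T_f$. At every zero of $Y(T_f,\cdot)$ we have $Z>0$. Moreover, $T_f$ is continuous in $f$, and $T_{\lambda f}=T_f/\lambda$ for $\lambda>0$.
\end{proposition}

\begin{proof}
Consider an interval of existence on which $Y>0$. Since $\cP\ge0$, both $Z$ and $Z/Y$ are nondecreasing in $\sigma$. Thus
\[
Y\le1-\kappa_0\sigma f,\qquad Z/Y\ge-\|f\|_\infty,
\]
and the interval has length at most $(\kappa_0\max f)^{-1}$. Since $(q_0-1)\kappa_0=\frac12$, \eqref{PQ} gives
\begin{equation}\label{cons}
\partial_\sigma(ZY^{q_0-1})=\cQ_\xi .
\end{equation}
Hence $\int ZY^{q_0-1}d\xi=0$, and $W=\int_\xi^\infty ZY^{q_0-1}$ lies in $L^2$ and satisfies $W_\sigma=-\cQ$. Integrating by parts,
\[
\frac d{d\sigma}\int W^2Y^{q_0}=-2\int W\cP_\xi+q_0\kappa_0\int W^2W_\xi=-2\int\cP ZY^{q_0-1}.
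\]
Therefore
\[
\frac d{d\sigma}\int\big(W^2Y^{q_0}+Z^2Y^{q_0-2}\big)
=-(q_0-2)\kappa_0\int\frac ZY\,Z^2Y^{q_0-2}\le C\int Z^2Y^{q_0-2}.
\]
It follows that $\cP\le\frac14\int Z^2Y^{q_0-2}$ stays bounded. By Lemma~\ref{lem:ode}, the solution exists up to and beyond the first zero of $Y$.

At such a zero, $1=\kappa_0\int_0^{T_f}Z\,d\sigma\le\kappa_0T_fZ(T_f)$. So $Z>0$, and $Y$ changes sign there. Together with continuous dependence on the data, this gives the continuity of $T_f$. Finally, $(Y(\lambda\sigma),\lambda Z(\lambda\sigma))$ is the solution with datum $\lambda f$.
\end{proof}

\section{Stability estimates and proof of the main theorems}\label{sec3}

\subsection{Bootstrap estimates}

Define the flux
\[
\Phi(t)=\sup_{\Gamma'\ge0}\int_0^tS^2(t',\Gamma(t'))\,dt'
+\sup_{\Gamma'\le0}\int_0^tR^2(t',\Gamma(t'))\,dt',
\]
where the suprema are over $C^1$ curves $m=\Gamma(t')$.

\begin{proposition}\label{prop:boot}
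Let $I$ and $K$ be as in Theorem~\ref{thm1}. There are $\delta_0,C>0$ such that the following holds for every $\mu>0$ and $\delta\le\delta_0$. If $\rho_0(\R)\subset I$, $R_0,S_0\ge-K\mu$ and $H(0)\le\delta\min\{\mu,\mu^{4/3}\}$, then for $t<\min\{T,K/\mu\}$,
\[
R,S\ge-C\mu,\qquad H(t)\le CH(0),\qquad
\Phi(t)\le C\big(H(0)+\mu^{-1}H(0)^{3/2}\big)\le C\delta\mu .
\]
Moreover, $\Sigma\ge0$, $\Sigma+|\Sigma_m|\le CH(0)$, and $\log\rho$ changes by at most $C\sqrt\delta$ along each characteristic.
\end{proposition}

The proof is given in Section~\ref{sec:boot}.

\subsection{Characteristic variables}\label{sec:char}

Assume that $0<\kappa\le\frac14$ near $1$, and fix $0\ne\Psi\in\cD$. Fix $\sigma_1>T_\Psi$ such that the solutions of \eqref{lim} with data $f$ and $g$ both exist on $[0,\sigma_1]$. Denote the first of them by $(Y,Z)$. We consider the data $(1,0)+\ve\widetilde\Psi$, and set
\[
\eta=\sqrt\ve+\|\widetilde\Psi-\Psi\|_\cD,\qquad \sigma=\ve t .
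\]
We take $\eta$ small and $\sigma<\min\{\ve T,\sigma_1\}$. Constants may depend on $p$, $\Psi$ and $\sigma_1$.

Apply Proposition~\ref{prop:boot} with $\mu=\ve$ and $K$ large. With the Sobolev inequality, it gives
\begin{equation}\label{small}
|\rho-1|\le C\ve,\qquad r,s\ge-C\ve,\qquad
H+\Phi+\Sigma+|\Sigma_m|\le C\ve^2 .
\end{equation}

Let $m=X(t,\xi)$ be the integral curve of $\partial_+$ that starts at the Eulerian point $x=\xi$, and let $J=X_\xi$. Thus $J(0,\xi)=\rho_0(\xi)$. Along these curves define
\[
y=\exp\Big(-\int_0^tar\,dt'\Big),\qquad z=\frac{yr}\ve,\qquad G=\frac{F-bs^2}{\ve^2}.
\]
By \eqref{grad} and \eqref{req}, in the coordinates $(\sigma,\xi)$ we have
\begin{equation}\label{yz}
y_\sigma=-az,\qquad z_\sigma=Gy,\qquad
\partial_\sigma\log(J/\theta)=q(\rho)\,\partial_\sigma\log y .
\end{equation}
Initially $y=1$ and $\|z-f\|_{C^2}\le C\eta$.

\begin{proposition}\label{prop:stab}
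If $\eta$ is sufficiently small, then
\begin{equation}\label{C0}
\|(y,z)(\sigma)-(Y,Z)(\sigma)\|_{L^\infty}\le C\eta .
\end{equation}
If in addition $|s|\le C_1\ve$, then, with $C$ depending also on $C_1$,
\begin{equation}\label{C2}
\|(y,z)(\sigma)-(Y,Z)(\sigma)\|_{C^2}\le C\eta,\qquad J\le Cy^3,\qquad |\rho_\xi|\le C\ve .
\end{equation}
\end{proposition}

We prove \eqref{C0} in Lemma~\ref{lem:C0}, and \eqref{C2} in Lemmas~\ref{lem:J} and~\ref{lem:C2}.

\subsection{Proof of Theorem~\ref{thm1}}

After a reflection if necessary, there is a point at which $a(\rho_0)r_0=\kappa(\rho_0)R_0\ge\frac34\mu$. Follow the integral curve of $\partial_+$ from this point, for $t<\min\{T,2/\mu\}$. If $\delta$ is small, Proposition~\ref{prop:boot} gives $a(t)\ge\frac9{10}a(0)$ and $\int_0^tbs^2\le\frac1{10}r(0)$ along the curve. Since $F\ge0$,
\[
r(t)\ge\Lambda(t):=\tfrac9{10}r(0)+\tfrac9{10}a(0)\int_0^tr^2\,dt' .
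\]
Thus $\Lambda'\ge\frac9{10}a(0)\Lambda^2$, and $\Lambda$ cannot stay finite beyond the time $\frac{100}{81}\cdot\frac4{3\mu}<\frac2\mu$. Hence $T<2/\mu$, and Proposition~\ref{prop:boot} holds on all of $[0,T)$. By Lemma~\ref{lem:local}, $\max\{R,S\}$ is unbounded. Since $u_x=-\frac12(R+S)$ and $R,S\ge-C\mu$, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm2}}

Part (2) is Lemma~\ref{lem:generic}. We prove the other parts in four steps.

\emph{Step 1: the lifespan.}
Let $\sigma_0<T_\Psi$. On $[0,\sigma_0]$, the first components of both limiting solutions are bounded below by a positive constant. By \eqref{C0} and its reflection, $r$ and $s$ are bounded for $\sigma<\min\{\ve T,\sigma_0\}$ when $\eta$ is small. Lemma~\ref{lem:local} then gives $\ve T\ge\sigma_0$.

On the other hand, assume without loss of generality that $T_\Psi=T_f$. By Proposition~\ref{prop:lim}, $Y$ takes negative values at all times slightly larger than $T_f$. But $y>0$ as long as the solution exists. So \eqref{C0} implies $\limsup\ve T\le T_f$. Hence $\ve T\to T_\Psi$ as $\eta\to0$, which proves (1).

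\emph{Step 2: the zero of $y$.}
Let $\Psi$ be nondegenerate, with $T_f<T_g$, and take $\sigma_1\in(T_f,T_g)$. For small $\eta$ we have $\sigma_*:=\ve T<\sigma_1$. The reflection of \eqref{C0} gives $|s|\le C\ve$, so \eqref{C2} holds on $[0,\sigma_*)$.

Let $\xi_0$ be the zero of $Y(T_f,\cdot)$. Choose a closed rectangle $\mathcal B$ centered at $(T_f,\xi_0)$ on which $Y_{\xi\xi}>0$ and $Z>0$. For small $\eta$ and $\sigma<\sigma_*$, Step 1 and \eqref{C2} give
\[
y_{\xi\xi}\sim1,\quad -y_\sigma\sim z\sim1\quad\text{in }\mathcal B,
\qquad y\sim1\quad\text{outside the interior of }\mathcal B .
\]
Since $y_\sigma$ is bounded, $y$ extends continuously to $\sigma_*$. The function $y(\sigma_*,\cdot)\ge0$ has a zero $\xi_*$, for otherwise $r$ and $s$ would be bounded, contrary to Lemma~\ref{lem:local}. The two-sided bound on $y_{\xi\xi}$ passes to the limit in the sense of distributions. So the zero is unique, and
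\begin{equation}\label{yasy}
y\sim\tau+(\xi-\xi_*)^2\quad\text{in }\mathcal B,\qquad \tau:=\sigma_*-\sigma .
\end{equation}

\emph{Step 3: the Jacobian.}
From now on the solution is fixed, and constants may depend on it. The functions $\rho$, $u$ and the Eulerian position $x$ are Lipschitz in $(\sigma,\xi)$. Indeed,
\[
\partial_+\rho=\rho S,\qquad \partial_+u=-cS-\Sigma_m,\qquad \partial_+x=u+c
\]
are bounded, and the $\xi$-derivatives are bounded by \eqref{grad}, $x_\xi=J/\rho$ and $J\le Cy^3$. These functions therefore extend to $\sigma_*$. Let $\rho_*$ and $x_*$ be the values of $\rho$ and $x$ at $(\sigma_*,\xi_*)$, and put $q_*=q(\rho_*)$.

By \eqref{yasy}, $|q(\rho)-q_*|\le C\sqrt y$ in $\mathcal B$. Then \eqref{yz} gives
\[
\Big|\partial_\sigma\log\frac J{\theta y^{q_*}}\Big|\le Cy^{-1/2}\le C\tau^{-1/2}\quad\text{in }\mathcal B,
\]
which is integrable in $\sigma$. Outside $\mathcal B$ the left-hand side is bounded. Hence $J\sim y^{q_*}$ everywhere.

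In particular $\xi\mapsto x$ is still a homeomorphism at $\sigma_*$, so the solution extends continuously to $t=T$. The gradient is bounded away from $x_*$, since $r=\ve z/y$ is large only near $(\sigma_*,\xi_*)$. Near that point $R\ge2|S|$, and \eqref{grad} yields
\begin{equation}\label{param}
x_\xi\sim y^{q_*},\qquad -u_\xi\sim-\rho_\xi\sim y^{q_*-1}.
\end{equation}

\emph{Step 4: H\"older norms.}
It suffices to work in the neighborhood where \eqref{param} holds. For a $\xi$-interval of length $\ell$ there, set $A=\int y^{q_*-1}d\xi$ and $B=\int y^{q_*}d\xi$. The increments of $v$ and $x$ over the interval are comparable to $A$ and $B$. By \eqref{yasy}, $\ell^{2q_*-1}\le CA$. H\"older's inequality then gives
\[
B\ge A^{\frac{q_*}{q_*-1}}\,\ell^{-\frac1{q_*-1}}\ge C^{-1}A^{\frac{2q_*+1}{2q_*-1}}=C^{-1}A^{1/\beta_*}.
\]
This is the uniform bound in \eqref{cusp}. At $\tau=0$, for an interval with endpoint $\xi_*$, we have $A\sim\ell^{2q_*-1}$ and $B\sim\ell^{2q_*+1}$. This gives the second part of \eqref{cusp}.

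Interpolating the $C^{\beta_*}$ bound with $|v_x|\le C/\tau$ gives the upper bound in \eqref{rate}. For the lower bound take the interval $[\xi_*,\xi_*+\sqrt\tau]$, for which
\[
AB^{-\nu}\sim\tau^{(q_*-\frac12)-\nu(q_*+\frac12)}=\tau^{-\frac{\nu-\beta_*}{1-\beta_*}} .
\]
Since $\tau=\ve(T-t)$, the proof is complete. \qed

\section{Closure of the estimates}\label{sec4}

\subsection{Proof of Proposition~\ref{prop:boot}}\label{sec:boot}

Let $I'$ be a compact interval that contains $I$ in its interior, and on which $0<\kappa\le\frac12$. Assume that
\begin{equation}\label{bootass}
\rho\in I'\quad\text{and}\quad \Phi\le\mu\qquad\text{on }[0,t_1],\quad t_1<\min\{T,K/\mu\}.
\end{equation}
By \eqref{mass}, $-\Sigma_{mm}+\rho^{-2}\Sigma=(R+S)^2/(2\rho)$. The maximum principle gives $0\le\Sigma\le Ce^{-|\cdot|/C}*(R^2+S^2)$. Since $\|\Sigma_m\|_{L^\infty}\le\|\Sigma_{mm}\|_{L^1}$, it follows that
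\begin{equation}\label{Sig}
\|\Sigma\|_{L^1}+\|\Sigma\|_{L^\infty}+\|\Sigma_m\|_{L^\infty}\le CH(t).
\end{equation}

In \eqref{req} we have $a>0$ and $F\ge0$. Integrating along characteristics and using $\Phi\le\mu$, we get $R,S\ge-C\mu$. Then \eqref{Hdot} and \eqref{Cbound} give $H'\le C\mu H$, so $H(t)\le CH(0)$.

Next let $\Gamma'\ge0$, and integrate \eqref{S2} over $m>\Gamma(t)$. By \eqref{Cbound} and \eqref{Sig},
\[
\frac d{dt}\int_\Gamma^\infty S^2dm+(\theta^2+\Gamma')\,S^2\big|_{m=\Gamma}
\le C\mu H+C\|\Sigma\|_{L^2}\|S\|_{L^2}\le C\mu H(0)+CH(0)^{3/2}.
\]
Integrating in time and using the reflection, we obtain
\[
\Phi\le C\big(H(0)+\mu^{-1}H(0)^{3/2}\big)\le C\delta\mu .
\]

Finally, $\partial_+\log\rho=S$ and $\partial_-\log\rho=R$. So $\log\rho$ changes by at most $(t\Phi)^{1/2}\le C\sqrt\delta$ along characteristics. For small $\delta_0$, these bounds strictly improve \eqref{bootass}, and the proposition follows by continuity. \qed

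\subsection{Proof of \eqref{C0}}

We now work in the setting of Section~\ref{sec:char}. We call a function $\phi(\sigma,\xi)$ \emph{negligible} if $\sup_\xi\int|\phi|\,d\sigma\le C\eta$. By \eqref{small} and the Cauchy--Schwarz inequality, the functions
\begin{equation}\label{negl}
\ve^{-1}s,\qquad \ve^{-2}s^2,\qquad \ve^{-5/2}\,e^{-|\cdot|}*S^2
\end{equation}
are negligible. Here the convolution is in $m$. For the last function we use the flux bound on the translated curves $X(t,\xi)-m'$, $m'\in\R$.

\begin{lemma}\label{lem:J}
We have $0<y\le C$, $|z|\le C$, and
\[
J\le Cy^3,\qquad |J-y^{q_0}|\le C\ve y^2,\qquad
\int_0^\sigma y^{-2}d\sigma'\le\frac C{y(\sigma)} .
\]
\end{lemma}

\begin{proof}
By \eqref{small}, $\partial_\sigma\log y=-ar/\ve\le C$ and $\int|G|\,d\sigma\le C$. So $y$ and $z$ are bounded. Since $q(\rho)\ge3$, \eqref{yz} gives
\[
\partial_\sigma\log\frac J{\theta y^3}=(q-3)\,\partial_\sigma\log y\le C,
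\]
and hence $J\le Cy^3$.

The total variation of $\log y$ on $[0,\sigma]$ is at most $C+|\log y(\sigma)|$, and $|q-q_0|\le C\ve$. Therefore $|\log(J/y^{q_0})|\le C\ve(1+|\log y|)$. As $q_0\ge3$, this implies the second inequality.

Suppose that $y(\sigma,\xi)\le\frac12$. Then $\int_0^\sigma az\ge\frac12$, so $z\ge C^{-1}$ at some earlier time. Since $G\ge-\ve^{-2}bs^2$, the function $z$ can decrease by at most $C\ve$. Thus $y_\sigma\le-C^{-1}$ wherever $y\le\frac12$, which gives the last inequality.
\end{proof}

Fix $L$ such that $Y\ge\frac34$ for $|\xi|\ge L$ and $\sigma\le\sigma_1$.

\begin{lemma}\label{lem:C0}
The bound \eqref{C0} holds. Moreover, $\ve^{-2}\Sigma-\cP$, $\ve^{-2}\Sigma_m-\cQ$ and $G-\cP$ are negligible.
\end{lemma}

\begin{proof}
Let $D(\sigma)$ denote the left-hand side of \eqref{C0}. We work on an interval where $D\le\frac14$. By \eqref{mass} and \eqref{small},
\[
-\Sigma_{mm}+\Sigma=\tfrac12R^2+\mathcal E,\qquad
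|\mathcal E|\le C\ve\Sigma+C\sqrt\ve\,R^2+C\ve^{-1/2}S^2 .
\]
By \eqref{small} and \eqref{negl}, $\ve^{-2}e^{-|\cdot|}*|\mathcal E|$ is negligible. So, up to a negligible term, $\ve^{-2}\Sigma$ equals
\begin{equation}\label{Smain}
\frac14\int_\R e^{-|\int_\xi^{\xi'}J|}\,\big(\theta^{-2}z^2y^{-2}J\big)(\xi')\,d\xi' .
\end{equation}
The same holds for $\ve^{-2}\Sigma_m$, with the extra factor $\operatorname{sgn}(\xi'-\xi)$.

By Lemma~\ref{lem:J},
\[
\big|J-|Y|^{q_0}\big|+\big|\theta^{-2}z^2y^{-2}J-Z^2|Y|^{q_0-2}\big|\le C(\ve+D).
\]
For $|\xi|\ge L$ we have $y\ge\frac12$, and hence $J\ge C^{-1}$. So the kernel in \eqref{Smain} satisfies \eqref{kernel}. As in Lemma~\ref{lem:ode}, \eqref{Smain} differs from $\cP$ by at most $C(\ve+D)$, and likewise for $\cQ$. Consequently,
\[
\sup_\xi\int_0^\sigma\big(|\ve^{-2}\Sigma-\cP|+|\ve^{-2}\Sigma_m-\cQ|+|G-\cP|\big)\,d\sigma'
\le C\eta+C\int_0^\sigma D\,d\sigma' .
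\]
Subtracting \eqref{lim} from \eqref{yz}, and using $|a-\kappa_0|\le C\ve$, we get $D(\sigma)\le C\eta+C\int_0^\sigma D$. Gronwall's inequality gives $D\le C\eta<\frac14$, and the lemma follows by continuity.
\end{proof}

\subsection{Proof of \eqref{C2}}

In this subsection we assume $|s|\le C\ve$, so that $G$ is bounded.

\begin{lemma}\label{lem:h}
We have $|\partial_+s|+|s_\xi|\le C\ve$.
\end{lemma}

\begin{proof}
Let $h=\partial_+s-F$. By \eqref{req},
\begin{equation}\label{sm}
2\theta^2s_m=h-as^2+br^2 .
\end{equation}
Since $[\partial_-,\partial_+]=2\theta^2(\frac12+\kappa)(R+S)\partial_m$, we have
\[
\partial_-h=\partial_+(as^2-br^2)+2\theta^2F_m+(\tfrac12+\kappa)(R+S)(h-as^2+br^2).
\]
Here $\partial_+s=h+F$, $|\partial_+r|\le C(r^2+\ve^2)$, $|\partial_+\rho|\le C\ve$ and $|F_m|\le C\ve^2(1+|r|)$. Therefore
\begin{equation}\label{heq}
|\partial_-h|\le C(\ve+|r|)|h|+C(\ve^2+|r|^3).
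\end{equation}

Consider an integral curve of $\partial_-$. Along it, $\int|r|\,dt\le(t\Phi)^{1/2}\le C$. On the part where $|\xi|\ge L$ we have $|r|\le C\ve$, so this part contributes at most $C\ve^2$ to $\int|r|^3dt$. On the part where $|\xi|\le L$ we use $d\xi/dt=-2\theta^2/J$ and $J\le Cy^3$:
\[
\int|r|^3dt\le C\ve^3\int_{-L}^L|z|^3y^{-3}J\,d\xi\le C\ve^3 .
\]
Since $h=O(\ve)$ initially and $t\le\sigma_1/\ve$, \eqref{heq} gives $|h|\le C\ve$. The bound on $s_\xi=Js_m$ follows from \eqref{sm}.
\end{proof}

\begin{lemma}\label{lem:C2}
We have $|\rho_\xi|\le C\ve$, and $|\partial_\xi^j(y-Y)|+|\partial_\xi^j(z-Z)|\le C\eta$ for $j=1,2$.
\end{lemma}

\begin{proof}
By \eqref{grad},
\begin{equation}\label{rhoxi}
\rho_\xi=\frac{\rho J}{2\theta^3}\Big(s-\frac{\ve z}y\Big)=O(\ve).
\end{equation}
We have $\Sigma_\xi=J\Sigma_m$, and $|(s^2)_\xi|\le C\ve|s|$ by Lemma~\ref{lem:h}. So \eqref{PQ}, \eqref{negl} and Lemma~\ref{lem:C0} show that $G_\xi-\cP_\xi$ is negligible. Differentiating \eqref{yz} and \eqref{lim}, we find, for $j=1$,
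\begin{equation}\label{lin}
\partial_\sigma\partial_\xi^j(y-Y)=-a\,\partial_\xi^j(z-Z)+O(\ve),\qquad
\partial_\sigma\partial_\xi^j(z-Z)=G\,\partial_\xi^j(y-Y)+\phi_j,
\end{equation}
where $\phi_1$ is negligible. Gronwall's inequality proves the case $j=1$.

Next, \eqref{yz} gives
\[
\partial_\sigma\partial_\xi\log\frac J{\theta y^{q_0}}
=-\partial_\xi\Big((q-q_0)\frac{az}y\Big)=O(\ve y^{-2}).
\]
By the last inequality of Lemma~\ref{lem:J}, $J_\xi=Jy^{-1}(q_0y_\xi+O(\ve))$. Hence
\begin{equation}\label{Jxi}
|J_\xi|\le Cy^2,\qquad \big|J_\xi-\partial_\xi|Y|^{q_0}\big|\le C\eta .
\end{equation}
Differentiating \eqref{rhoxi} now gives $|\rho_{\xi\xi}|\le C\ve$. By \eqref{mass},
\[
\Sigma_{\xi\xi}=J_\xi\Sigma_m+\frac{J^2\Sigma}{\rho^2}-\frac{J^2}{2\rho\theta^2}\Big(\frac{\ve z}y+s\Big)^2 .
\]
Compare this with the formula for $\cP_{\xi\xi}$ that follows from \eqref{PQ}. By \eqref{negl}, \eqref{Jxi} and Lemmas~\ref{lem:J} and~\ref{lem:C0}, $\ve^{-2}\Sigma_{\xi\xi}-\cP_{\xi\xi}$ is negligible. So \eqref{lin} holds for $j=2$, with
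\[
\phi_2=-\ve^{-2}\,b\,y\,(s^2)_{\xi\xi}+\text{a negligible term}.
\]

We have no pointwise bound on $(s^2)_{\xi\xi}$, so we integrate it by parts in time. Let $k=J/(2\theta^2)$, so that $\partial_\xi=k(\partial_+-\partial_-)$. By \eqref{req},
\[
(s^2)_\xi=k\,\partial_+(s^2)-2ks\,(as^2-br^2+F).
\]
We have $k\le Cy^3$ and $|k_\xi|\le Cy^2$. Therefore $kr^2$ and $(kr^2)_\xi$ are $O(\ve^2)$, as are $F$ and $F_\xi$. Since $\partial_+$ commutes with $\partial_\xi$, Lemma~\ref{lem:h} gives
\[
(s^2)_{\xi\xi}=k\,\partial_+(s^2)_\xi+O(\ve|s|+\ve^3).
\]
Moreover, $(s^2)_\xi=O(\ve^2)$ and $\partial_+(byk)=O(\ve)$. Integrating along a right-moving characteristic,
\[
\Big|\int_0^tby\,(s^2)_{\xi\xi}\,dt'\Big|\le C\ve^2+C\ve\int_0^t|s|\,dt'\le C\ve^{3/2}.
\]
Thus $|\int_0^\sigma\phi_2\,d\sigma'|\le C\eta$ for all $\sigma$ and $\xi$. Gronwall's inequality, applied to the integrated form of \eqref{lin}, proves the case $j=2$.
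\end{proof}

\section{Appendix}

\subsection{Local theory}

\begin{lemma}\label{lem:local}
Data satisfying \eqref{data} generate a unique maximal solution with $(\rho-1,u)\in C^1([0,T);H^j)$ for all $j$ and $\inf_x\rho>0$. If $T<\infty$ and $\rho$ stays in a compact subset of $(0,\infty)$, then $|R|+|S|$ is unbounded on $[0,T)\times\R$.
\end{lemma}

\begin{proof}
In the unknown $V=(\rho^{-1}-1,u)$, \eqref{mass} is the symmetrizable $p$-system with the source $-\Sigma_m$. The operator $\rho^{-2}-\partial_m^2$ is coercive and obeys the maximum principle. Hence
\[
\|\Sigma\|_{L^\infty}\le C\|u_m\|_{L^\infty}^2,\qquad
\|\Sigma\|_{H^1}\le C\|u_m\|_{L^\infty}\|u_m\|_{L^2}.
\]
Using $\Sigma_{mm}=\rho^{-2}\Sigma-2\rho u_m^2$, Moser's product estimates and induction, we obtain
\[
\|\Sigma_m\|_{H^j}\le C_j\|V\|_{H^j},\qquad j\ge1 .
\]
Here $C_j$ depends only on bounds for $\rho$, $\rho^{-1}$ and $u_m$. The same argument for differences shows that $V\mapsto\Sigma_m$ is Lipschitz from $H^j$ to $H^j$, $j\ge2$, on bounded sets where $\rho$ and $\rho^{-1}$ are bounded.

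The source is thus of order zero. The standard iteration for quasilinear symmetric hyperbolic systems \cite{Kato}, \cite[Chapter~2]{Majda} gives a unique local solution. Its energy estimates show that $\|V\|_{H^j}$ stays bounded on bounded time intervals as long as $\rho$, $\rho^{-1}$ and $V_m$ do.
\end{proof}

\subsection{Genericity of nondegenerate profiles}

\begin{lemma}\label{lem:generic}
Regular functions form an open dense subset of $\cX_0$, and nondegenerate profiles form an open dense subset of $\cD$.
\end{lemma}

\begin{proof}
Let $f$ be regular. For nearby data, the first zeros of $Y$ lie in a rectangle on which $Y_{\xi\xi}>0$, by continuous dependence and Proposition~\ref{prop:lim}. So there is only one such zero, and regularity is an open condition.

For density, let $0\ne f\in\cX_0$, and let $\xi_0$ be a zero of $Y(T_f,\cdot)$. Choose $0\le\chi\in C_c^\infty$, $\chi\ne0$, supported where $Y(T_f,\cdot)>0$. For small $\delta>0$, solve the equations in \eqref{lim} backward from
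\[
\widetilde Y(T_f)=Y(T_f)+\delta(\xi-\xi_0)^2e^{-\xi^2},\qquad
\widetilde Z(T_f)=Z(T_f)+\delta'\chi ,
\]
where $\delta'=O(\delta)$ is chosen so that $\int\widetilde Z\widetilde Y^{q_0-1}=0$ at time $T_f$. By Lemma~\ref{lem:ode}, this solution exists on $[0,T_f]$ and tends to $(Y,Z)$ as $\delta\to0$. The function $\widetilde Y(T_f)$ vanishes only at $\xi_0$, and its second derivative there is positive. Near the zeros of $Y$ we have $\widetilde Y_\sigma<0$, and away from them $Y$ is bounded below by a positive constant. Hence $\widetilde Y>0$ for $\sigma<T_f$.

It remains to restore the initial condition. The equations in \eqref{lim}--\eqref{Pdef} are invariant under the relabeling
\[
\widetilde\xi=\int_0^\xi\widetilde Y(0,\xi')^{q_0}d\xi',\qquad
(\widetilde Y,\widetilde Z)\mapsto\frac{(\widetilde Y,\widetilde Z)}{\widetilde Y(0,\cdot)} .
\]
The relabeled solution has initial value $(1,\widetilde f)$, where $\widetilde f\to f$ in $\cX$ as $\delta\to0$. By \eqref{cons},
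\[
\int\widetilde f\,d\widetilde\xi=\int\widetilde Z\widetilde Y^{q_0-1}d\xi=0 .
\]
Thus $\widetilde f\in\cX_0$ is regular, which proves density.

Finally, $\Psi\mapsto(f,g)$ maps $\cD$ onto the pairs of test functions with zero integral, and these are dense in $\cX_0^2$. The condition $T_f\ne T_g$ is open by continuous dependence, and dense because $T_{\lambda f}=T_f/\lambda$. The statement about $\cD$ follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACHS} S.~J. Armstrong, G. Chen, T. Huang, and Y. Shen, \textit{Regularity of structurally stable cusp singularities for two families of quasilinear wave-type equations}, preprint, arXiv:2609.12926 (2026).

\bibitem{B} W. Barham et al., \textit{Shock solutions for the one-dimensional information geometric regularization of compressible flow}, preprint (2026). Cited from memory; not used in the proofs.

\bibitem{BTSS} W. Barham, B.~K. Tran, B.~S. Southworth, and F. Sch\"afer, \textit{Hamiltonian information geometric regularization of the compressible Euler equations}, preprint (2025).

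\bibitem{CS1} R. Cao and F. Sch\"afer, \textit{Information geometric regularization of the barotropic Euler equation}, preprint, arXiv:2308.14127 (2023).

\bibitem{CS2} R. Cao and F. Sch\"afer, \textit{Information geometric regularization of unidimensional pressureless Euler equations yields global strong solutions}, preprint, arXiv:2411.15121 (2024).

\bibitem{CD} D. Clamond and D. Dutykh, \textit{Non-dispersive conservative regularisation of nonlinear shallow water (and isentropic Euler equations)}, Commun. Nonlinear Sci. Numer. Simul. 55, 237--247 (2018).

\bibitem{GHZ} R.~T. Glassey, J.~K. Hunter, and Y. Zheng, \textit{Singularities of a variational wave equation}, J. Differential Equations 129, 49--78 (1996).

\bibitem{Hor} L. H\"ormander, \textit{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer (1997).

\bibitem{HS} J.~K. Hunter and R. Saxton, \textit{Dynamics of director fields}, SIAM J. Appl. Math. 51, 1498--1521 (1991).

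\bibitem{Kato} T. Kato, \textit{The Cauchy problem for quasi-linear symmetric hyperbolic systems}, Arch. Ration. Mech. Anal. 58, 181--205 (1975).

\bibitem{KKKS} Y. Kim, D. Koo, B. Kwon, and W. Shim, \textit{Stable $C^{7/9}$ cusp formation for the Novikov equation}, preprint, arXiv:2608.29236 (2026).

\bibitem{KK} Y. Kim and B. Kwon, \textit{Emergence of cuspons through wave breaking}, preprint, arXiv:2610.01109 (2026).

\bibitem{KKS1} Y. Kim, B. Kwon, and W. Shim, \textit{Asymptotic self-similar blow-up for the regularized Saint--Venant equations}, preprint, arXiv:2604.03188 (2026).

\bibitem{KKS2} Y. Kim, B. Kwon, and W. Shim, \textit{Self-similar cusp formation in a large class of nonlocal transport equations}, preprint, arXiv:2611.15174 (2026).

\bibitem{KKY} Y. Kim, B. Kwon, and J. Yoon, \textit{Sharp regularity of gradient blow-up solutions in the Camassa--Holm equation}, preprint, arXiv:2412.00558 (2024).

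\bibitem{Lax} P.~D. Lax, \textit{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. 5, 611--613 (1964).

\bibitem{LPP} J.-G. Liu, R.~L. Pego, and Y. Pu, \textit{Well-posedness and derivative blow-up for a dispersionless regularized shallow water system}, Nonlinearity 32, 4346--4376 (2019).

\bibitem{Majda} A. Majda, \textit{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer (1984).

\bibitem{W} B. Wilfong et al., \textit{Simulating many-engine spacecraft: Exceeding 1 quadrillion degrees of freedom via information geometric regularization}, preprint, arXiv:2505.07392 (2025).

\end{thebibliography}
\end{document}
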